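\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbf G_\infty}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{The contact process on random hyperbolic graphs:\\
a short derivation of the critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linker, Mitsche, Schapira and Valesin determined, up to constant factors, the
probability that the contact process with a small infection rate survives on the
infinite random hyperbolic graph. We give a short, self-contained proof of their
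theorem. One lower bound and one upper bound, each depending on a single
threshold, cover both regimes of the theorem. No comparison with oriented
percolation is needed, and the two estimates on stars that we use are proved in
a few lines. In the regime with a logarithmic correction, the same argument also
gives the leading constant.
\end{abstract}

\section{Introduction}

Random hyperbolic graphs were proposed in~\cite{KPKVB} as a model of networks
that combine power-law degrees with clustering. On many graphs with power-law
degrees, the contact process can persist however small its infection rate
is~\cite{BBCS,CD}, and one asks how fast the chance of survival vanishes with the
rate. For hyperbolic graphs, the answer is the main theorem of Linker, Mitsche,
Schapira and Valesin~\cite{LMSV}. The purpose of this paper is to prove that
theorem more simply. We first recall the setting.

\subsection*{The hyperbolic graph model}

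Fix $\alpha\in(\frac12,1)$. As in~\cite{LMSV}, we use the half-plane
representation of~\cite{FM}. Take a Poisson process $\cP$ on $\R\times[0,\infty)$
with intensity $\frac\alpha\pi e^{-\alpha h}\,dx\,dh$, and add a root
$o=(0,\mathbf h)$, where $\mathbf h$ is an independent exponential variable of
rate $\alpha$. These points are the vertices of the graph $\G$. Distinct vertices
$(x,h)$ and $(x',h')$ are adjacent when $|x-x'|\le e^{(h+h')/2}$.

\subsection*{The contact process}

The state of the process is a set of infected vertices. Each of them recovers at
rate $1$ and infects each of its neighbors at rate $\lambda$; see~\cite{Lig}. Let
$\gamma(\lambda)$ be the probability, over both the graph and the dynamics, that
the process on $\G$ started from $\{o\}$ is nonempty at all times.

\subsection*{Our results}

We write $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{theorem}[{\cite[Theorem 1.1]{LMSV}}]\label{thm:main}
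As $\lambda\to0$,
\[
\gamma(\lambda)\asymp
\begin{cases}
\lambda^{\frac1{2-2\alpha}}, & \alpha\in(\frac12,\frac34],\\[.2cm]
\dfrac{\lambda^{4\alpha-1}}{\log(1/\lambda)^{2\alpha-1}}, & \alpha\in(\frac34,1).
\end{cases}
\]
\end{theorem}

In the second regime our two bounds match asymptotically, so the proof gives the
following refinement, which appears to be new.

\begin{theorem}\label{thm:constant}
For $\alpha\in(\frac34,1)$,
\[
\lim_{\lambda\to0}\ \gamma(\lambda)\,
\frac{\log(1/\lambda)^{2\alpha-1}}{\lambda^{4\alpha-1}}
=\frac{2\alpha}{2\alpha-1}
\left(\frac{4\alpha}{\pi(2\alpha-1)}\right)^{2\alpha}(4\alpha-3)^{1-2\alpha}.
\]
\end{theorem}

\subsection*{Overview of proofs}

Call $e^{h/2}$ the weight of the vertex $(x,h)$. In both regimes we compare
$\gamma(\lambda)$ with $\lambda K^{1-2\alpha}$, which is the order of the
probability that the root directly infects a neighbor of weight above a
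threshold $K$.

For the lower bound, we find layers of vertices with weights of order
$K,2K,4K,\dots$, each completely joined to the next. The probabilities that the
infection fails to climb from one layer to the next are summable, and their sum
is small when $K$ is large enough.

For the upper bound, we work with the survival probability $\theta(v)$ from a
vertex $v$, given the graph. It satisfies
$\theta(v)\le\lambda\sum_{z\sim v}\theta(z)$, so mass transport gives
\[
\gamma(\lambda)\le\lambda\,\E[\deg(o)\,\theta(o)].
\]
Roots of weight above $K$ give the main term, by the trivial bound $\theta\le1$.
For the other roots, we bound $\theta(o)$ by $e^{\lambda^2\deg(o)}$ times a sum
over self-avoiding paths, whose expectation is controlled by a geometric series.

\subsection*{Discussion of results}

The two survival mechanisms, direct transmission and persistence on stars, are
those of~\cite{MVY,LMSV}. From~\cite{LMSV} we also take the use of growing boxes,
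and the idea of following a path until it reaches a high vertex or repeats a
vertex and counting such paths with the Mecke formula. The simplifications mostly
concern $\alpha>\frac34$, which is the hard case.

\begin{itemize}
\item In that case, the upper bound of~\cite{LMSV} uses a supermartingale bound
on traces of infection paths, an extinction criterion for ``thin'' processes,
three height thresholds, a graph with two planted vertices, and a decomposition
into four bad events. We need none of these. Mass transport moves the root to the
star that matters. The key estimate of~\cite[Section 5.3]{LMSV}, of the form
$\theta(v)\le e^{c\lambda^2\deg(v)}/T+T\Sigma$ with $\Sigma$ a path sum, is
replaced by one of the form $\theta(v)\le e^{\lambda^2\deg(v)}\Sigma$, which can
be averaged directly.

\item The lower bound of~\cite{LMSV} embeds a half-line of disjoint stars and
compares the process on it with dependent oriented percolation. Our stars grow
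and may overlap, and a telescoping sum replaces the comparison.

\item The estimates on stars in~\cite{LMSV} rest on~\cite{MVY,HD}. Here one
follows from Jensen's inequality and the other from one generator computation.
\end{itemize}

Apart from basic facts on Markov chains and Poisson variables, the only result we
quote is the Mecke formula.

\medskip
\noindent\textbf{Related work.}
The exponents of Theorem~\ref{thm:main} were first obtained for the configuration
model by Mountford, Valesin and Yao~\cite{MVY}. Building on~\cite{LMSV}, analogous
results were proved for a class of scale-free geometric graphs in~\cite{GG} and
for scale-free percolation in~\cite{BHSV}. A bipartite model is treated, up to
logarithmic factors, in~\cite{FHV}. A general lower bound on the survival
probability in terms of bond percolation is given in~\cite{JLM}.

Several of our tools have precedents. The test function in
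Lemma~\ref{lem:starlow} has the same product form as that of
Pemantle~\cite[Section 4]{Pem}; we tune it so that its drift vanishes when the
center is healthy. The exponential order $e^{\lambda^2d}$ of the lifetime of a
star with $d$ leaves is known from~\cite{JKY,HD}. Restarting the process when it
leaves a star is used in~\cite{JKY}, and Lemma~\ref{lem:exit} is a contact process
version of Hammersley's inequality for percolation~\cite{Ham}. For the mass
transport principle, see~\cite{AL}.

\subsection*{Plan of the paper}

Section~\ref{sec:prelim} contains the facts we need about the graph and about
stars. The lower bounds in both theorems are proved in Section~\ref{sec:lower},
and the upper bounds in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line.
They may depend on $\alpha$ and on parameters declared fixed, but on nothing
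else.

\subsection{Hyperbolic graph model}

Put
\[
a:=2\alpha\in(1,2),\qquad m:=\frac a{a-1},\qquad \kappa:=\frac{2m}\pi .
\]
From now on we write a vertex as $(x,w)$, where $w=e^{h/2}\ge1$ is its weight.
The weight $W$ of the root has law $\varrho(dw)=aw^{-a-1}dw$, the process $\cP$
has intensity $\mu=\frac1\pi\,dx\,\varrho(dw)$, and $(x,w)\sim(x',w')$ when
$|x-x'|\le ww'$. For $K\ge1$,
\begin{equation}\label{eq:moments}
\int_K^\infty w\,\varrho(dw)=mK^{1-a},\qquad
\int_1^K w^2\,\varrho(dw)\le CK^{2-a}.
\end{equation}
Thus a given point of weight $w$ has a Poisson number of neighbors in $\cP$ of
weight above $K$, with mean $\kappa wK^{1-a}$. Its total number of neighbors in
$\cP$ is Poisson with mean $\kappa w$.

The Mecke formula~\cite[Theorem 4.4]{LP} states that, for measurable $f\ge0$,
\[
\E\sum_{\substack{v_1,\dots,v_k\in\cP\\ \text{distinct}}}f(v_1,\dots,v_k;\cP)
=\int\E\big[f(v_1,\dots,v_k;\cP\cup\{v_1,\dots,v_k\})\big]\,
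\mu(dv_1)\cdots\mu(dv_k).
\]
It shows that $\G$ is almost surely locally finite, and it gives the following
instance of mass transport.

\begin{lemma}\label{lem:transport}
Let $f(v)\ge0$ be a measurable function of a vertex $v$ and of the vertex set,
unchanged when both are translated horizontally. Then
$\E\sum_{v\sim o}f(v)=\E[\deg(o)f(o)]$.
\end{lemma}

\begin{proof}
By the Mecke formula, both sides are integrals against the measure
\[
\tfrac1\pi\mathbf 1\{|x|\le ww'\}\,dx\,\varrho(dw)\,\varrho(dw').
\]
The integrand is the mean of $f$ for the vertex set $\cP\cup\{(0,w),(x,w')\}$,
evaluated at $(x,w')$ on the left and at $(0,w)$ on the right. Translating by
$-x$ and substituting $(x,w,w')\mapsto(-x,w',w)$ turns one integral into the
other.
\end{proof}

\subsection{Contact process}

On a fixed locally finite graph, we write $P$ and $E$ for probability and
expectation in the usual graphical construction. Each vertex carries recovery
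marks at rate $1$, and each oriented edge carries arrows at rate $\lambda$. An
infection path runs forward in time, follows finitely many arrows and meets no
recovery mark. Let $\xi^v_t$ be the set of vertices reached at time $t$ by
infection paths from $(v,0)$, and put
\[
p_t(v):=P(\xi^v_t=\varnothing),\qquad
\theta(v):=P(\xi_t^v\ne\varnothing\text{ for all }t)=1-\lim_{t\to\infty}p_t(v).
\]
On $\G$ we have $\gamma(\lambda)=\E[\theta(o)]$.

In the next two lemmas, $(\eta_t)$ is the contact process on a finite star,
started with only the center infected. Let $I_t\in\{0,1\}$ be the state of the
center, $Y_t$ the number of infected leaves, and $T_t:=\int_0^tI_s\,ds$. The pair
$(I_t,Y_t)$ is a finite Markov chain absorbed at $(0,0)$, so its absorption time
has finite mean.

\begin{lemma}\label{lem:starup}
If the star has $d$ leaves, then $\tau:=E[T_\infty]\le e^{\lambda^2d}$. Each leaf
is infected for an expected total time at most $\lambda\tau$.
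\end{lemma}

\begin{proof}
A leaf is infected at most $\lambda\tau$ times on average, each time for a period
of mean $1$. This proves the second claim.

When the center recovers and $y$ leaves are infected, it is never infected again
with probability $(1+\lambda)^{-y}$. Exactly one of its recoveries is the last
one, and recoveries occur at rate $I_t$. Hence
\[
1=E\int_0^\infty(1+\lambda)^{-Y_t}\,I_t\,dt .
\]
Under the probability measure $\tau^{-1}I_t\,dt\,dP$, the mean of $Y_t$ is at most
$\lambda d$, by the second claim. Jensen's inequality gives
$1\ge\tau(1+\lambda)^{-\lambda d}\ge\tau e^{-\lambda^2d}$.
\end{proof}

\begin{lemma}\label{lem:starlow}
Let $\lambda\le\frac14$ and $d\ge4\lambda^{-2}$, and put
\begin{equation}\label{eq:epsdelta}
\eps:=(\lambda^2d)^{-1/2},\qquad
\delta:=\exp\{-(1-3\lambda-2\eps)\lambda^2d\}.
\end{equation}
If the star has at least $d$ leaves, then every stopping time $\sigma$ of finite
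mean satisfies
\[
P(\eta_\sigma=\varnothing)\le\eps+\delta\,E[T_\sigma].
\]
\end{lemma}

\begin{proof}
Let $u:=\lambda(1-\eps)$, $q:=1/(1+u)$ and $F(i,y):=\eps^iq^y$. Note that
$q^{-1}-1=u$ and $1-q=uq$. If there are $n\ge d$ leaves, the generator $L$ of
$(I_t,Y_t)$ satisfies
\begin{align*}
LF(0,y)&=q^y\,[\,yu-\lambda y(1-\eps)\,]=0,\\
LF(1,y)&=\eps uq^y\,\big[(\eps\lambda)^{-1}+y-\lambda q(n-y)\big].
\end{align*}
Since $(\eps\lambda)^{-1}=\eps\lambda d$ and $1-\lambda\le q\le1$, the last
bracket is at most $(1+\lambda)(y-y_0)$, where
$y_0:=(1-2\lambda-\eps)\lambda d\ge0$. Now $\eps(1+\lambda)\le1$, and
$uz\le(1+u)^z$ for all real $z$, so
\[
LF(1,y)\le q^y\,u(y-y_0)\le q^{y_0}\le e^{-uqy_0}\le\delta .
\]
As $F\ge0$, $F(0,0)=1$ and $F(1,0)=\eps$, Dynkin's formula gives
\[
P(\eta_\sigma=\varnothing)\le E[F(I_\sigma,Y_\sigma)]\le\eps+\delta E[T_\sigma].
\qedhere
\]
\end{proof}

\section{Survival probability: lower bounds}\label{sec:lower}

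We first bound the cost of passing the infection to a set of neighbors, in any
locally finite graph.

\begin{lemma}\label{lem:step}
Let $B$ be a nonempty set of neighbors of $v$, and let $t\ge0$. Then
\begin{equation}\label{eq:direct}
p_t(v)\le\max_Bp_t+\frac1{\lambda|B|}.
\end{equation}
If $\deg(v)\ge d$, with $\lambda,d,\eps,\delta$ as in Lemma~\ref{lem:starlow}, then
also
\begin{align}
p_t(v)&\le\max_Bp_t+\eps+\frac\delta{\lambda|B|},\label{eq:delayed}\\
p_t(v)&\le\eps+\delta t.\label{eq:alone}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta_t\subseteq\xi^v_t$ be the process that uses only the edges at $v$, and
let $\sigma$ be the first time it is empty or meets $B$. If $z\in\eta_\sigma\cap B$
and $\xi_t^v=\varnothing$, then no infection path from $(z,\sigma)$ reaches time
$\sigma+t$. By the strong Markov property,
\[
p_t(v)\le\max_Bp_t+P(\eta_\sigma=\varnothing).
\]
For $\eta_\sigma$ to be empty, $v$ must recover before it first transmits to $B$.
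This has probability $1/(1+\lambda|B|)$, which gives~\eqref{eq:direct}. Next, $v$
transmits to $B$ at rate $\lambda|B|$ while infected, and does so at most once in
$[0,\sigma]$. Hence $\lambda|B|\,E[T_\sigma]\le1$, and Lemma~\ref{lem:starlow}
gives~\eqref{eq:delayed}. The same lemma at the constant time $t$
gives~\eqref{eq:alone}.
\end{proof}

Next we find the layers that the infection will climb.

\begin{lemma}\label{lem:layers}
Fix $\kappa'\in(0,\kappa)$ and write $K_j:=2^jK$. As $K\to\infty$, with
probability at least $(1-o(1))\,\kappa mK^{1-a}$ the graph $\G$ contains finite
vertex sets $B_0,B_1,\dots$ such that:
\begin{enumerate}
\item[(i)] for all $j$, every vertex of $B_j$ is adjacent to every vertex of
$B_{j+1}$;
\item[(ii)] for all $j$, we have $|B_j|\ge K_j^{2-a}/20$, and every vertex of
$B_j$ has degree at least $\kappa'K_j$;
\item[(iii)] the root has a neighbor in $\bigcup_jB_j$.
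\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_j:=\cP\cap\big([-K_j^2/4,K_j^2/4]\times(K_j,K_{j+1}]\big)$. Property (i)
holds because $(K_j^2+K_{j+1}^2)/4\le K_jK_{j+1}$.

The size of $B_j$ is Poisson with mean
$\frac{1-2^{-a}}{2\pi}K_j^{2-a}\ge\frac1{4\pi}K_j^{2-a}$. By Chernoff's bound and
the Mecke formula, (ii) fails with probability at most
\[
\sum_{j\ge0}\Big(e^{-cK_j^{2-a}}+K_j^{2-a}e^{-cK_j}\Big)=o(K^{1-a}).
\]

If $W\le K/8$, a neighbor $(x,w)$ of the root with $w\in(K_j,K_{j+1}]$ has
$|x|\le K_j^2/4$, so it lies in $B_j$. Hence (iii) has probability at least
\[
\E\Big[\big(1-e^{-\kappa WK^{1-a}}\big)\mathbf 1\{W\le K/8\}\Big]
=(1-o(1))\,\kappa mK^{1-a},
\]
by dominated convergence.
\end{proof}

Let $\lambda\le\frac14$, suppose that (i)--(iii) hold, and put
$s_j(t):=\max_{B_j}p_t$. For fixed $\lambda$ and $t$, we have $s_j(t)\to0$ as
$j\to\infty$, by~\eqref{eq:alone} and (ii). In each regime we will choose $K$ and
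deterministic numbers $e_j\ge0$ such that $s_j(t)\le s_{j+1}(t)+e_j$ for all $j$
and $t$. Telescoping and letting $t\to\infty$ then gives $\theta\ge1-\sum_je_j$ on
every layer. The root transmits to its neighbor from (iii) before recovering with
probability $\lambda/(1+\lambda)$. So, provided that $K\to\infty$ as
$\lambda\to0$,
\begin{equation}\label{eq:lower}
\gamma(\lambda)\ge(1-o(1))\Big(1-\sum_{j\ge0}e_j\Big)\,\kappa m\,\lambda K^{1-a}.
\end{equation}

\subsection{Case $\alpha\in(\frac12,\frac34]$}

Take $\kappa'=\kappa/2$ and $K=(b/\lambda)^{1/(2-a)}$. By~\eqref{eq:direct} with
$B=B_{j+1}$, we may use $e_j=20\,b^{-1}2^{-(2-a)j}$. Fix $b$ so large that
$\sum_je_j\le\frac12$. Then~\eqref{eq:lower} gives, for small $\lambda$,
\[
\gamma(\lambda)\ge c\lambda^{1+\frac{a-1}{2-a}}=c\lambda^{\frac1{2-2\alpha}}.
\]

\subsection{Case $\alpha\in(\frac34,1)$}

Write $\ell:=\log(1/\lambda)$. For fixed $b>0$, consider the threshold
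\begin{equation}\label{eq:K}
K=\frac{b\,\ell}{\kappa\lambda^2},\qquad\text{for which}\qquad
\kappa m\,\lambda K^{1-a}=m\kappa^ab^{1-a}\,\frac{\lambda^{2a-1}}{\ell^{a-1}}.
\end{equation}
Fix $b>2a-3$, and then $\kappa'<\kappa$ with $b':=b\kappa'/\kappa>2a-3$. We
apply~\eqref{eq:delayed} with $B=B_{j+1}$ and $d=\kappa'K_j$, so that
$\lambda^2d=b'2^j\ell$. For small $\lambda$ and all $j$,
\[
\eps=(b'2^j\ell)^{-1/2},\qquad \delta\le\lambda^{2a-3},\qquad
\lambda|B_{j+1}|\ge c\lambda^{2a-3}(2^j\ell)^{2-a}.
\]
We may therefore use $e_j=C(2^j\ell)^{-1/2}+C(2^j\ell)^{-(2-a)}$, and the sum of
these tends to $0$. Using~\eqref{eq:lower} and then letting $b\downarrow2a-3$, we
get
\begin{equation}\label{eq:liminf}
\liminf_{\lambda\to0}\ \gamma(\lambda)\,\frac{\ell^{a-1}}{\lambda^{2a-1}}
\ge m\kappa^a(2a-3)^{1-a}.
\end{equation}

\section{Survival probability: upper bounds}\label{sec:upper}

\subsection{Exits and self-avoiding paths}

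The two lemmas of this subsection hold on any locally finite graph.

\begin{lemma}\label{lem:exit}
Let $H$ be a finite subgraph containing $v$, not necessarily induced. Let $g(u)$
be the expected total time for which $u$ is infected in the contact process on
$H$ started from $\{v\}$. Then
\[
\theta(v)\le\lambda\sum_{u\in H}g(u)
\sum_{\substack{z\sim u\\ \{u,z\}\text{ not an edge of }H}}\theta(z).
\]
In particular, taking $H=\{v\}$,
\begin{equation}\label{eq:onestep}
\theta(v)\le\lambda\sum_{z\sim v}\theta(z).
\end{equation}
\end{lemma}

\begin{proof}
Build the process on $H$ from the same marks and arrows. Call an arrow from $u$
to $z$ an \emph{exit} if $\{u,z\}$ is not an edge of $H$ and $u$ is infected in
this process at the time of the arrow. For each such pair $(u,z)$, the expected
number of exits is $\lambda g(u)$.

The process on $H$ dies out, and any infection path from $(v,0)$ that outlives it
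uses an exit. There are finitely many exits. So if $\xi^v$ survives, the endpoint
of some exit starts infection paths reaching all later times. By the strong
Markov property, an exit into $z$ has this property with conditional probability
$\theta(z)$. A union bound over the exits finishes the proof.
\end{proof}

Fix a vertex $v$ and a vertex set $A$. For $k\ge1$, consider the self-avoiding
paths $(v,v_1,\dots,v_k)$ with $v_1,\dots,v_{k-1}\notin A$. Let $M_k$ be the number
of them with $v_k\in A$, and $N_k$ the number with $v_k\notin A$.

\begin{lemma}\label{lem:paths}
We have
\[
\theta(v)\le e^{\lambda^2\deg(v)}
\Big(\sum_{k\ge1}\lambda^kM_k+\sum_{k\ge2}k\lambda^{k+1}N_k\Big).
\]
\end{lemma}

\begin{proof}
Let $R_k:=\lambda^k\sum\theta(v_k)$, where the sum is over the paths counted by
$N_k$. Apply Lemma~\ref{lem:exit} to the star whose center is $v$ and whose leaves
are the neighbors of $v$ outside $A$. An exit from the center leads into $A$, and
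an exit from a leaf leads to a vertex other than $v$. By Lemma~\ref{lem:starup}
and the bound $\theta\le1$ on $A$,
\[
\theta(v)\le e^{\lambda^2\deg(v)}\big(\lambda M_1+\lambda^2M_2+R_2\big).
\]
Now apply~\eqref{eq:onestep} at the endpoint of each path counted by $N_k$. A
neighbor of $v_k$ is one of the $k$ earlier vertices of the path, a new vertex in
$A$, or a new vertex outside $A$. Using $\theta\le1$ in the first two cases,
\[
R_k\le k\lambda^{k+1}N_k+\lambda^{k+1}M_{k+1}+R_{k+1}.
\]
We may assume that the series in the statement converge. Then
$R_k\le\lambda^kN_k\to0$, and iterating from $k=2$ proves the lemma.
\end{proof}

\subsection{Averaging over the graph}

\begin{proposition}\label{prop:upper}
There are $c_0\in(0,1]$ and $C$, depending only on $\alpha$, with the following
property. If $\lambda\le1$, $1\le K\le\lambda^{-4}$ and
$r:=\lambda K^{2-a}\le c_0$, then
\begin{equation}\label{eq:upper}
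\gamma(\lambda)\le\lambda K^{1-a}
\Big(\kappa m+Cr\,(1+\lambda^2K)\,e^{\kappa\lambda^2K}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $D:=\deg(o)$ and $\E_w:=\E[\,\cdot\mid W=w]$. By~\eqref{eq:onestep} and
Lemma~\ref{lem:transport}, $\gamma(\lambda)\le\lambda\E[D\theta(o)]$. For $w>K$ we
use $\E_w[D\theta(o)]\le\kappa w$, so that~\eqref{eq:moments} gives
\begin{equation}\label{eq:split}
\gamma(\lambda)\le\kappa m\,\lambda K^{1-a}
+\lambda\int_1^K\E_w[D\theta(o)]\,\varrho(dw).
\end{equation}

For $w\le K$ we use Lemma~\ref{lem:paths}, with $v=o$ and $A$ the set of vertices
of weight above $K$. We evaluate the path counts with the Mecke formula. Adding
the $k$ points of a path to $\cP$ raises $D$ by at most $k$, and since $D$ is
Poisson with mean $\kappa w$,
\[
\E_w\big[(D+k)e^{\lambda^2(D+k)}\big]
=e^{\lambda^2k}\big(\kappa we^{\lambda^2}+k\big)\,e^{\kappa w(e^{\lambda^2}-1)}
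\le C^kw\,e^{\kappa\lambda^2K}.
\]
Here we used $e^{\lambda^2}-1\le\lambda^2+\lambda^4$ and $\lambda^4K\le1$. If the
points of the path have weights $w_1,\dots,w_k$, then integrating their horizontal
coordinates gives the factor $(2/\pi)^k\,w\,w_1^2\cdots w_{k-1}^2\,w_k$.
Integrating the weights with~\eqref{eq:moments}, we obtain
\begin{align*}
\E_w\big[De^{\lambda^2D}M_k\big]
&\le C^kw^2e^{\kappa\lambda^2K}\,K^{(2-a)(k-1)}\,K^{1-a},\\
\E_w\big[De^{\lambda^2D}N_k\big]
&\le C^kw^2e^{\kappa\lambda^2K}\,K^{(2-a)(k-1)}.
\end{align*}
Hence, if $c_0$ is small enough,
\begin{align*}
\E_w[D\theta(o)]
&\le w^2e^{\kappa\lambda^2K}
\Big(\lambda K^{1-a}\sum_{k\ge1}C^kr^{k-1}+\lambda^2\sum_{k\ge2}kC^kr^{k-1}\Big)\\
&\le Cw^2e^{\kappa\lambda^2K}\big(\lambda K^{1-a}+\lambda^2r\big)
=Cw^2e^{\kappa\lambda^2K}\,\lambda K^{1-a}(1+\lambda^2K).
\end{align*}
Insert this into~\eqref{eq:split} and use $\lambda\int_1^Kw^2\varrho(dw)\le Cr$.
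\end{proof}

\subsection{Regime $\alpha\in(\frac12,\frac34]$}

Take $K=(c_0/\lambda)^{1/(2-a)}$, so that $r=c_0$. Since $a\le\frac32$, we have
$\lambda^2K\le1$. For small $\lambda$, Proposition~\ref{prop:upper} gives
\[
\gamma(\lambda)\le C\lambda K^{1-a}\le C\lambda^{\frac1{2-2\alpha}}.
\]

\subsection{Regime $\alpha\in(\frac34,1)$}

Take $K$ as in~\eqref{eq:K}, now with $b\in(0,2a-3)$ fixed. Then
\[
r\,(1+\lambda^2K)\,e^{\kappa\lambda^2K}\le C\lambda^{2a-3-b}\,\ell^{3-a}
\longrightarrow0 .
\]
So Proposition~\ref{prop:upper} applies for small $\lambda$, and the bracket
in~\eqref{eq:upper} tends to $\kappa m$. Letting $b\uparrow2a-3$, we get
\[
\limsup_{\lambda\to0}\ \gamma(\lambda)\,\frac{\ell^{a-1}}{\lambda^{2a-1}}
\le m\kappa^a(2a-3)^{1-a}.
\]
This matches~\eqref{eq:liminf}, and completes the proof of
Theorems~\ref{thm:main} and~\ref{thm:constant}.\qed

\section{Discussion and outlook}

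The two regimes have a common reading. A vertex of weight $K$ has about $K^{2-a}$
neighbors of comparable or larger weight, and its star keeps it infected for a
time of roughly $e^{\kappa\lambda^2K}$. The thresholds chosen above are those at
which the product $\lambda K^{2-a}e^{\kappa\lambda^2K}$ passes from small to large.
For $\alpha>\frac34$, the exponential factor makes this passage abrupt, which is
why the constant can be identified. For $\alpha\le\frac34$ the passage is gradual,
and our argument does not decide whether
$\gamma(\lambda)\lambda^{-1/(2-2\alpha)}$ converges.

The paper~\cite{LMSV} also contains separate results on finite hyperbolic graphs,
which we have not revisited. One of them identifies $\gamma(\lambda)$ with the
metastable density, so Theorem~\ref{thm:constant} gives the leading constant of
that density as well.

\end{document}
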